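\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathfrak{Z}}
\DeclareMathOperator{\Int}{Int}

\title{The topology of weak separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh, Postnikov and Speyer proved that the maximal weakly separated collections in a positroid all have the same size and are connected by mutations.

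We determine the homotopy type of the simplicial complex formed by these collections, and of the link of every face. Each is contractible or a homotopy sphere, and we say which. The complex of a positroid is a homotopy sphere exactly when the positroid is built from uniform matroids by direct sums and $2$-sums. The uniform case proves a conjecture of Hess and Hirsch. We also show that the mutation graph, with any subcollection frozen, is the $1$-skeleton of a natural contractible complex. All of this follows from a theorem on chord separated sets with arbitrary prescribed cardinalities.
\end{abstract}

\maketitle

\section{Introduction}

Say that two subsets $I$ and $J$ of $[n]=\{1,\dots,n\}$ \emph{cross} if there are cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. Two sets of the same size which do not cross are \emph{weakly separated}. This relation comes from the work of Leclerc and Zelevinsky \cite{LZ} and of Scott \cite{Scott} on quantum minors.

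Let $\M\subseteq\binom{[n]}{k}$ be a positroid with Grassmann necklace $\I$ (see Section~\ref{sec:positroids}). A \emph{weakly separated collection inside} $\M$ is a collection $\B$ of pairwise weakly separated sets with $\I\subseteq\B\subseteq\M$. A \emph{mutation} exchanges $Sac$ for $Sbd$ in a collection containing $Sab$, $Sbc$, $Scd$ and $Sda$, where $a,b,c,d$ are cyclically ordered and $Sab$ means $S\cup\{a,b\}$. Our starting point is the main theorem of Oh, Postnikov and Speyer.

\begin{theorem}[\cite{OPS}]\label{thm:OPS}
All maximal weakly separated collections inside $\M$ have the same cardinality, and any two are joined by a sequence of mutations.
\end{theorem}

For $\B$ as above, let $\Delta_\M(\B)$ be the simplicial complex of all $\sigma\subseteq\M\setminus\B$ such that $\B\cup\sigma$ is weakly separated. Put $\Delta_\M=\Delta_\M(\I)$, so that the complexes $\Delta_\M(\B)$ are the links of the faces of $\Delta_\M$. Write $\Delta_{k,n}$ for $\Delta_\M$ when $\M=\binom{[n]}{k}$. Theorem~\ref{thm:OPS} says that $\Delta_\M$ is pure and connected in codimension one. The following conjecture was made in the preliminary version of \cite{HH}, and again by Santos, Stump and Welker \cite[Conjecture~5.4]{SSW}.

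\begin{conjecture}[Hess and Hirsch]\label{conj:HH}
For $2\le k\le n-2$, the complex $\Delta_{k,n}$ is homotopy equivalent to the sphere $S^{n-4}$.
\end{conjecture}

We prove this conjecture, and answer the same question for every $\M$ and every $\B$. A \emph{block of order} $m$ is a collection of the form
\[
\{X\cup U:\ U\subseteq W,\ |U|=h,\ U\text{ is not a cyclic interval of }W\},
\]
where $X$ and $W$ are disjoint subsets of $[n]$, $|W|=m$ and $2\le h\le m-2$.

\begin{theorem}\label{thm:links}
Let $\B$ be a weakly separated collection inside a positroid $\M$. Form a graph on the vertices of $\Delta_\M(\B)$ by joining two sets when they cross. If every connected component of this graph is a block, and the orders of these blocks are $m_1,\dots,m_r$, then
\[
\Delta_\M(\B)\simeq S^{d-1},\qquad d=\sum_{j=1}^r (m_j-3).
\]
In all other cases $\Delta_\M(\B)$ is contractible.
\end{theorem}

For $\B=\I$, the answer can be read from the matroid. Every matroid breaks up, through direct sums and $2$-sums, into $3$-connected matroids. Those with at least four elements are determined up to isomorphism \cite[Section~8.3]{Oxley}, and we call them its \emph{pieces}.

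\begin{theorem}\label{thm:matroid}
If some piece of the positroid $\M$ is not uniform, then $\Delta_\M$ is contractible. If all pieces are uniform, with $m_1,\dots,m_r$ elements, then $\Delta_\M\simeq S^{d-1}$ for $d=\sum_j(m_j-3)$. In particular, Conjecture~\ref{conj:HH} holds.
\end{theorem}

Call $\B$ \emph{spherical of rank} $d$ if $\Delta_\M(\B)\simeq S^{d-1}$. Spherical collections of ranks $0$, $1$ and $2$ will turn out to be maximal collections, mutations, and squares or pentagons of mutations. The next result extends mutation connectedness to all dimensions.

\begin{theorem}\label{thm:mutations}
Let $\B$ be a weakly separated collection inside $\M$. There is a contractible CW complex with one $d$-cell for each spherical collection of rank $d$ containing $\B$. Its $1$-skeleton is the mutation graph on the maximal collections containing $\B$, and its $2$-cells are the squares and pentagons just mentioned.
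\end{theorem}

We deduce these results from Theorem~\ref{thm:main}, which allows sets of different sizes. That theorem finds the homotopy type of the complex of extensions of any collection of pairwise noncrossing sets, where the sizes of the added sets are confined to an arbitrary subset of $\{0,\dots,n\}$.

For $3\le k\le n-3$, the dimension of $\Delta_{k,n}$ is $(k-1)(n-k-1)-1>n-4$. So these complexes are not Cohen--Macaulay, and no shelling could give our results. We do not settle whether the contractible complexes above are collapsible.

\subsection{Earlier work}
Oh and Speyer \cite{OS} proved that the mutation graph in Theorem~\ref{thm:mutations} is connected for every $\B$. For $\B=\I$, Balitskiy and Wellman \cite{BW} proved that its fundamental group is generated by cycles of lengths $4$ and $5$. Hess and Hirsch \cite{HH} showed that the reduced complex of weakly separated subsets of $[m]$, in the original sense of \cite{LZ}, is contractible for $m\ge4$. By \cite[Section~12]{OPS}, this concerns one particular family of positroids. The complex $\Delta_{3,6}$ is described in \cite[Example~8.13]{PPS}.

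Olarte and Santos \cite{OlS} proved that the poset of proper hypersimplicial subdivisions of a polygon is a homotopy $(n-4)$-sphere. These subdivisions are dual to Postnikov's Grassmannian graphs \cite{Post} for the uniform positroid. The analogous result for cyclic zonotopes is due to Sturmfels and Ziegler \cite{SZ}. Most weakly separated collections are not vertex sets of such subdivisions, and our main task is to show that their links are contractible.

\subsection{Sources of the method}
We use Galashin's purity theorem for chord separation \cite{Gal}, which rests on \cite{OPS}. Thus purity is an input here, and we do not reprove it. The plan of filling a hole one cell at a time comes from \cite{OS}, and that of working upward through a zonotopal tiling, one polygon at a time, comes from \cite{Gal} and \cite{OlS}. The main new step is Lemma~\ref{lem:key}. It is in the spirit of \cite[Lemma~10.1]{OPS}, which shows that a hole admits a next cell; we show that the possible next cells form a contractible complex.

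\section{Notation}

We assume $n\ge3$. Every subset $W$ of $[n]$ inherits a cyclic order. An \emph{interval} of $W$ is a set of cyclically consecutive elements, with $\emptyset$ and $W$ allowed. We write $(a,b)$, $[a,b)$ and $[a,b]$ for intervals of $[n]$, and $<_i$ for the linear order on $[n]$ that starts at $i$. The notation $A\prec_iB$ means that $a<_ib$ for all $a\in A$ and $b\in B$. A \emph{polygon} is a subset with at least three elements, and its \emph{sides} are its pairs of cyclically consecutive elements.

Two disjoint sets \emph{interlace} if there are cyclically ordered $a,b,c,d$ with $a,c$ in the first and $b,d$ in the second. In this situation any $e\ne b,d$ can be substituted for one of $a$ and $c$, namely the one on its side of the chord $bd$.

If $I$ and $J$ do not cross, whatever their sizes, we call them \emph{separated} and write $I\parallel J$. This is the chord separation of \cite{Gal}. A collection is separated if its members are pairwise separated, and $J\parallel\A$ or $\A'\parallel\A$ means that all pairs involved are separated. We write $\A^{(k)}$ for the collection of $k$-element members of $\A$.

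A complex with no vertices is the sphere $S^{-1}$, and is not contractible.

\section{Tiles}

For $X\subseteq Y\subseteq[n]$, put $[X,Y]=\{I: X\subseteq I\subseteq Y\}$.

\begin{definition}
A \emph{tile} is a collection $\T=[X,Y]$ with $|Y\setminus X|\ge3$. The elements of $Y\setminus X$ are its \emph{directions}, and $m(\T)$ is their number. A \emph{cube} is a tile with three directions. The \emph{corners} of $\T$ are the sets $X\cup U$ with $U$ an interval of $Y\setminus X$. Its other members are \emph{inner}.
\end{definition}

Directly from the definitions,
\begin{equation}\label{eq:tile}
J\parallel[X,Y]\iff J\setminus X\text{ and }Y\setminus J\text{ do not interlace.}
\end{equation}
In particular, a member of $\T$ is separated from $\T$ if and only if it is a corner, and the intervals of $[n]$ are separated from every set. Note that a block is the collection of inner members of one size in a tile.

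\begin{lemma}\label{lem:corner}
Let $\T=[X,Y]$ be a tile and let $J\notin\T$.
\begin{enumerate}
\item If $J$ is separated from all corners of $\T$, then $J\parallel\T$.
\item If $|X|<|J|<|Y|$ and $J$ is separated from the corners of size $|J|$, then $J\parallel\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $a,c\in J\setminus X$ interlace $b,d\in Y\setminus J$. Since $J\notin\T$, there is an element of $J\setminus Y$ or of $X\setminus J$. Substituting it, we may assume that at most three of $a,b,c,d$ are directions. Then some interval $U$ of $Y\setminus X$ contains the directions among $b,d$ and avoids $a,c$. So $J$ crosses the corner $X\cup U$, a contradiction.

(2) Suppose that $J$ is separated from the corners of some size $t\ge|J|$. A corner of size $t+1$ has the form $Rpq$, where $Rp$ and $Rq$ are corners. Suppose that $a,c\in J\setminus Rpq$ interlace $b,d\in Rpq\setminus J$. As $J$ crosses neither $Rp$ nor $Rq$, every such quadruple has $\{b,d\}=\{p,q\}$. An element of $R\setminus J$ could be substituted for $b$ or $d$, so $R\subseteq J$. Then $|J|\ge|R|+2=t+1$, which is false.

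By induction, $J$ is separated from all corners of size at least $|J|$. Taking complements handles the smaller corners, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:block}
The crossing graph of a block is connected.
\end{lemma}

\begin{proof}
We may take $X=\emptyset$ and $W=[m]$. Let $N_p=[p-h+1,p-1]\cup\{p+1\}$, which is in the block. Let $J$ be in the block, with $p\in J$ and $p+1\notin J$. Since $J\ne[p-h+1,p]$, there are $a\in[p-h+1,p-1]\setminus J$ and $d\in J\setminus[p-h+1,p+1]$. The quadruple $a,p,p+1,d$ shows that $J$ crosses $N_p$. Thus every member of the block crosses some $N_p$, and $N_p$ crosses $N_{p+1}$.
\end{proof}

\section{Zonotopal tilings}

Choose vectors $v_1,\dots,v_n\in\mathbb{R}^3$ whose endpoints are, in order, the vertices of a convex polygon in the plane $x_1=1$. Give the point $\sum_{i\in I}v_i$ the label $I$. The convex hull of the points labeled by a tile $\T$ is a zonotope $Z(\T)$. Its vertices are labeled by the corners of $\T$, and each of its $2$-faces is a parallelogram with labels $[S,Spq]$.

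A \emph{tiling} of $\T$ is a set $\Z$ of tiles contained in $\T$ whose zonotopes cover $Z(\T)$, any two meeting in a common, identically labeled face (possibly empty). When $\T$ is not mentioned, it is $2^{[n]}$. The \emph{vertex set} $\V(\Z)$ consists of the corners of the tiles of $\Z$. A tiling is \emph{fine} if all its tiles are cubes.

We use two standard facts. First, parallelograms are never subdivided, so we may replace a tile in a tiling by any tiling of that tile, or do the reverse. Second, in a fine tiling every triple in $[n]$ is the set of directions of exactly one cube \cite{Shephard}.

\begin{theorem}[Galashin {\cite[Theorem~1.2]{Gal}}]\label{thm:Gal}
The map $\Z\mapsto\V(\Z)$ is a bijection from fine tilings to maximal separated collections in $2^{[n]}$. If $\C$ is such a collection, then $\C^{(k)}$ is a maximal weakly separated collection in $\binom{[n]}{k}$ for every $k$.
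\end{theorem}

The theorem applies to any tile, with its directions as the ground set. Taking $k=2$ gives the following consequence.
\begin{equation}\label{eq:tri}
\parbox{0.85\textwidth}{For any separated collection $\D$ on a ground set with at least three elements, the ground polygon has a triangulation all of whose edges are separated from $\D$.}
\end{equation}

\begin{lemma}\label{lem:tiling}
Let $\Z$ be a tiling.
\begin{enumerate}
\item Distinct tiles of $\Z$ are separated from each other, and $\V(\Z)$ is separated from every tile of $\Z$.
\item If a cube $\Q$ is contained in $\V(\Z)$, then $\Q\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each member of a tile is a vertex of a fine tiling of that tile. So any two members of distinct tiles are vertices of a common fine refinement of $\Z$, and hence are separated. A corner is also separated from its own tile.

(2) Let $\Q=[X,Xabc]$, and let $\Q'=[X',X'abc]$ be the cube with the same directions in a fine refinement of $\Z$. Then $\Q\cup\Q'$ is separated. Suppose that $d\in X\setminus X'$, and name the directions so that $a,b,c,d$ are cyclically ordered. Then $Xb$ crosses $X'ac$, which is impossible. By symmetry $X=X'$, so $\Q$ lies in a tile $\T\in\Z$. If $\T$ had a fourth direction $d$, then, with the same naming, $Xb$ or $Xac$ would be inner in $\T$, contrary to (1). So $\Q=\T$.
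\end{proof}

We can now state the general theorem. Let $\B\subseteq2^{[n]}$ be separated and let $\Lambda\subseteq\{0,\dots,n\}$. Let $\Delta_\Lambda(\B)$ be the complex of all collections $\sigma$, disjoint from $\B$, such that $\B\cup\sigma$ is separated and every member of $\sigma$ has size in $\Lambda$.

\begin{definition}
A tiling $\Z$ \emph{fits} $(\B,\Lambda)$ if $\B\subseteq\V(\Z)$ and $\V(\Z)^{(k)}=\B^{(k)}$ for all $k\in\Lambda$. A tile is \emph{active} if it has an inner member whose size is in $\Lambda$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\B$ be a separated collection and let $\Lambda\subseteq\{0,\dots,n\}$.
\begin{enumerate}
\item If no tiling fits $(\B,\Lambda)$, then $\Delta_\Lambda(\B)$ is contractible.
\item If $\Z$ fits $(\B,\Lambda)$, then $\Delta_\Lambda(\B)\simeq S^{d-1}$, where $d$ is the sum of $m(\T)-3$ over the active tiles $\T\in\Z$.
\end{enumerate}
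\end{theorem}

The proof is in Section~\ref{sec:proof}. We prepare for it with two facts about tilings. For a tile $\T$, let $\Delta_\Lambda[\T]$ be the complex of separated collections of inner members of $\T$ with sizes in $\Lambda$.

\begin{proposition}\label{prop:join}
If $\Z$ fits $(\B,\Lambda)$, then $\Delta_\Lambda(\B)$ is the join of the complexes $\Delta_\Lambda[\T]$ over the active tiles $\T\in\Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tiling}(1), an inner member of a tile of $\Z$ is separated from $\B$ and from all other tiles, and belongs to none of these. It remains to show that every vertex $J$ of $\Delta_\Lambda(\B)$ is an inner member of a tile of $\Z$.

Let $k=|J|$. All corners of size $k$ lie in $\B$, so $J$ is separated from them and is not one of them. Suppose that $J$ lies in no tile. If $[X,Y]\in\Z$ and $|X|<k<|Y|$, then $J\parallel[X,Y]$ by Lemma~\ref{lem:corner}(2). In the other tiles, any member of size $k$ is a corner. So $J\parallel\C^{(k)}$, where $\C$ is the vertex set of a fine refinement of $\Z$. By Theorem~\ref{thm:Gal} we have $J\in\C$, so $J$ lies in a tile after all.
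\end{proof}

Say that $(S,A)$ is a \emph{frame} in $\B$ if $A\subseteq[n]\setminus S$ is a polygon and $[S,Spq]\subseteq\B$ for every side $pq$ of $A$.

\begin{lemma}\label{lem:frame}
Suppose that the separated collection $\B$ contains all intervals of $[n]$ and is not maximal. Then there is a frame $(S,A)$ in $\B$ such that no cube $[S,Sxay]$, with $xy$ a side of $A$ and $a\in A\setminus xy$, is contained in $\B$.
\end{lemma}

\begin{proof}
Choose a fine tiling $\Z$ with $\B\subsetneq\V(\Z)$. Among its cubes not contained in $\B$, choose $\Q=[S,S\cup A_0]$ with $|S|$ minimal. We grow a triangulated polygon $A$, starting from the triangle $A_0$, so that each triangle $pqr$ gives a cube $[S,Spqr]\in\Z$.

Suppose that a side $pq$ of the current polygon has $[S,Spq]\not\subseteq\B$. This parallelogram is not on the boundary of $Z(2^{[n]})$, where all labels are intervals. So it is a face of a second cube of $\Z$. That cube is not of the form $[S\setminus r,Spq]$, by the minimality of $|S|$. It is therefore $[S,Spqr]$, with $r$ on the far side of the chord $pq$, and we attach the triangle $pqr$. When the process stops, $(S,A)$ is a frame in $\B$, and every diagonal $pq$ of the triangulation has $[S,Spq]\not\subseteq\B$.

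Suppose that $[S,Sxay]\subseteq\B$. Then $Sxa$ and $Say$ belong to $\V(\Z)$, so the chords $xa$ and $ay$ cross no edge of the triangulation. Hence they are edges of it, and by the last paragraph they are sides of $A$. So $A=A_0$ and $\Q\subseteq\B$, a contradiction.
\end{proof}

\section{The key lemma}

Let $(S,A)$ be a frame in a separated collection $\B$, and fix a side $xy$ of $A$. For $\kappa\subseteq A\setminus xy$, put
\[
\T_\kappa=[S,\,Sxy\cup\kappa],\qquad K(\B)=\{\kappa\subseteq A\setminus xy:\ \T_\kappa\parallel\B\}.
\]
Then $K(\B)$ is a simplicial complex, and $\T_\kappa$ is a tile when $\kappa\neq\emptyset$.

\begin{lemma}\label{lem:key}
The complex $K(\B)$ is contractible.
\end{lemma}

We first prove a statement about polygons. Given a separated collection $\D$, call a two-element set \emph{free} if it is separated from $\D$. So $pq$ fails to be free exactly when some $D\in\D$ avoids $p$ and $q$ and meets both $(p,q)$ and $(q,p)$.

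\begin{lemma}\label{lem:polygon}
Let $A$ be a polygon whose sides are free, and let $xy$ be a side. Let $K(A;xy)$ be the complex of all $\kappa\subseteq A\setminus xy$ such that every pair in $\kappa\cup xy$ is free. Then $K(A;xy)$ is contractible.
\end{lemma}

\begin{proof}
We use induction on $|A|$.

\emph{Step 1: we may take $A$ as the ground set.} Let $p,q\in A$, and suppose that $pq$ crosses $D\in\D$. If $D\cap A$ missed $(p,q)$, then an element of $D\cap(p,q)$ would lie between two consecutive elements of $A\cap[p,q]$, neither of which is in $D$. That side of $A$ would cross $D$. So $D\cap A$ meets $(p,q)$, and likewise $(q,p)$. Hence replacing each $D$ by $D\cap A$ does not change which pairs in $A$ are free.

\emph{Step 2: the vertices.} Order $A$ linearly around the polygon, with $x$ first and $y$ last. Call $e$ a \emph{hole} of a set $D$ if $e\notin D$ and $D$ has elements both before and after $e$. Let $\D_0$ consist of the members of $\D$ which do not contain both $x$ and $y$. Observe that $D$ crosses $xe$ exactly when $e$ is a hole of $D$ and $x\notin D$, and similarly for $ey$. So the vertex set $V$ of $K(A;xy)$ consists of those $e\ne x,y$ which are not a hole of any member of $\D_0$. By \eqref{eq:tri}, $V$ is nonempty.

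\emph{Step 3: consecutive elements $a<a'$ of $V$ form a free pair.} Consider the cyclically ordered set $[a,a']\cup\{\infty\}$, where the new element $\infty$ follows $a'$. Put
\[
D^*=\begin{cases}D\cap[a,a']&\text{if }D\in\D_0,\\ (D\cap[a,a'])\cup\{\infty\}&\text{if }D\in\D\setminus\D_0.\end{cases}
\]
If $\infty\in D_1^*\setminus D_2^*$, then $x$ or $y$ lies in $D_1\setminus D_2$. So a crossing of $D_1^*$ and $D_2^*$ would give a crossing of $D_1$ and $D_2$, and the sets $D^*$ form a separated collection. Use \eqref{eq:tri} to triangulate $[a,a']\cup\{\infty\}$ by edges separated from all the $D^*$.

We claim that no diagonal of this triangulation ends at $\infty$. Let $a<e<a'$. Since $e\notin V$, it is a hole of some $D\in\D_0$. Neither $a$ nor $a'$ is a hole of $D$, so $D$ meets both $[a,e)$ and $(e,a']$. Hence $\{e,\infty\}$ crosses $D^*$, proving the claim. It follows that $aa'$ is an edge of the triangulation.

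Now suppose that $aa'$ crosses some $D\in\D$. Then $D$ avoids $a$ and $a'$, meets $(a,a')$, and has an element outside $[a,a']$. So $a$ or $a'$ is a hole of $D$, and $D\notin\D_0$. But then $\infty\in D^*$ and $aa'$ crosses $D^*$, a contradiction.

\emph{Step 4: the induction.} By Step 3, the polygon $V\cup xy$ has free sides, and it gives the same complex as $A$. So we may assume that $V=A\setminus xy$. Then every pair containing $x$ or $y$ is free. If $|V|=1$, the complex is a point. Otherwise let $a$ be the first element of $V$. The deletion of $a$ is $K(A\setminus a;xy)$, and the link of $a$ is $K(A\setminus x;ay)$. Both polygons have free sides, so both complexes are contractible by induction. Attaching a cone along a contractible subcomplex of a contractible complex gives a contractible complex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $B\in\B$, and suppose first that $S\not\subseteq B$. We claim that $B\parallel[S,S\cup A]$. If not, then by \eqref{eq:tile} some $a,c\in B\setminus S$ interlace some $b,d\in(S\cup A)\setminus B$. Substituting an element of $S\setminus B$, we may assume that $b\in S$. Then $B$ crosses $S\cup\{d\}$, which belongs to $\B$ because $(S,A)$ is a frame. This proves the claim.

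If $S\subseteq B$, then \eqref{eq:tile} says that $B\parallel\T_\kappa$ if and only if no pair in $\kappa\cup xy$ crosses $B\setminus S$. Hence $K(\B)=K(A;xy)$ for the separated collection $\D=\{B\setminus S: S\subseteq B\in\B\}$. The sides of $A$ are free because $(S,A)$ is a frame, so Lemma~\ref{lem:polygon} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $L=\Delta_\Lambda(\B)$. For a tile $\T$, let $L^\T$ be the subcomplex of $L$ induced on the vertices which are separated from $\T$.

\begin{lemma}\label{lem:fiber}
Fix a frame in $\B$ and a side $xy$ of its polygon. Suppose that, for each nonempty $\kappa\in K(\B)$, the complex $L^{\T_\kappa}$ is contractible or has no vertices. Then $L$ is homotopy equivalent to the subcomplex of $K(\B)$ formed by those $\kappa$ for which $L^{\T_\kappa}$ has a vertex.
\end{lemma}

\begin{proof}
Let $R$ be the set of pairs $(\sigma,\kappa)$ of nonempty faces of $L$ and $K(\B)$ such that $\sigma\parallel\T_\kappa$, ordered by inclusion in each coordinate. Project $R$ to the poset of nonempty faces of $L$. The preimage of the set of faces containing $\sigma$ deformation retracts, by $(\sigma',\kappa)\mapsto(\sigma,\kappa)$, to the face poset of $K(\B\cup\sigma)$. This is contractible by Lemma~\ref{lem:key}. By Quillen's fiber theorem \cite[Theorem~10.5]{Bjorner}, the projection is a homotopy equivalence.

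The same argument applies to the projection of $R$ onto the stated subcomplex of $K(\B)$, where the fibers are the contractible complexes $L^{\T_\kappa}$.
\end{proof}

\begin{lemma}\label{lem:merge}
Assume that Theorem~\ref{thm:main}(1) holds for all separated collections strictly containing $\B$. Let $\T$ be a tile with $\T\parallel\B$ and $\T\not\subseteq\B$. If $L^\T$ is not contractible, then some tiling having $\T$ as a tile fits $(\B,\Lambda)$.
\end{lemma}

\begin{proof}
Every corner of $\T$ with size in $\Lambda$ lies in $\B$, since otherwise it would be a cone point of $L^\T$. Also, $\B$ contains no inner member of $\T$, since $\T\parallel\B$.

Let $\C$ be the vertex set of a fine tiling of $\T$, and put $\B'=\B\cup\C$. This collection is separated. It strictly contains $\B$: either $\T$ is a cube and $\C=\T$, or $\C$, being maximal in $\T$, contains an inner member.

We claim that $L^\T=\Delta_\Lambda(\B')$. A vertex of $L^\T$ is not inner in $\T$, and is not a corner because it is not in $\B$. So it is a vertex of $\Delta_\Lambda(\B')$. Conversely, a vertex of $\Delta_\Lambda(\B')$ lies outside $\T$ by the maximality of $\C$, and so is separated from $\T$ by Lemma~\ref{lem:corner}(1).

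By assumption, some tiling $\Z'$ fits $(\B',\Lambda)$. By Lemma~\ref{lem:tiling}(2), it contains all the cubes of our fine tiling of $\T$. Replace these cubes by $\T$. The vertex set of the new tiling is $\V(\Z')$ with the inner members of $\T$ removed, so it contains $\B$. Any of its members with size in $\Lambda$ lies in $\B$ or is a corner of $\T$, and in the second case it lies in $\B$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We use descending induction on $|\B|$. Assume that $L$ is not contractible; we must find a tiling which fits. If $\B$ is maximal, Theorem~\ref{thm:Gal} provides one.

Suppose that an interval $J$ of $[n]$ is missing from $\B$. Then $|J|\notin\Lambda$, since otherwise $J$ is a cone point of $L$. So $\Delta_\Lambda(\B\cup\{J\})=L$, and by induction some tiling fits $(\B\cup\{J\},\Lambda)$. It also fits $(\B,\Lambda)$.

In the remaining case, take the frame of Lemma~\ref{lem:frame} and any side $xy$. If $L^{\T_\kappa}$ were contractible for all nonempty $\kappa\in K(\B)$, then Lemmas~\ref{lem:fiber} and~\ref{lem:key} would show that $L$ is contractible. So some $L^{\T_\kappa}$ is not contractible. We have $\T_\kappa\parallel\B$ by the definition of $K(\B)$, and $\T_\kappa\not\subseteq\B$ by the choice of frame. Lemma~\ref{lem:merge} completes the proof.
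\end{proof}

\begin{proposition}\label{prop:sphere}
If $\T$ is an active tile, then $\Delta_\Lambda[\T]\simeq S^{m(\T)-4}$.
\end{proposition}

\begin{proof}
After passing to the set of directions and shifting $\Lambda$, we may assume that $\T=2^{[n]}$ and that $\Lambda$ contains some $k$ with $2\le k\le n-2$. Then $\Delta_\Lambda[\T]=L=\Delta_\Lambda(\B)$, where $\B$ consists of the intervals. Use the frame $(\emptyset,[n])$ and the side $\{1,n\}$. The complex $K(\B)$ is the full simplex on $\{2,\dots,n-1\}$. For its top face $\kappa$ we have $\T_\kappa=2^{[n]}$, so $L^{\T_\kappa}$ has no vertices.

Let $\kappa$ be a nonempty proper face, and suppose that $L^{\T_\kappa}$ is not contractible. Since $n\ge4$, we have $\T_\kappa\not\subseteq\B$. By Lemma~\ref{lem:merge}, some tiling containing $\T_\kappa$ fits $(\B,\Lambda)$. By Proposition~\ref{prop:join} and Lemma~\ref{lem:block}, one of its tiles contains all $k$-element sets which are not intervals. These sets have empty intersection and union $[n]$, so that tile is $2^{[n]}$. This is impossible, because the tiling also contains $\T_\kappa\neq2^{[n]}$.

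Thus $L^{\T_\kappa}$ is contractible for every nonempty proper face $\kappa$. By Lemma~\ref{lem:fiber}, $L$ is homotopy equivalent to the boundary of a simplex with $n-2$ vertices.
\end{proof}

Theorem~\ref{thm:main}(2) now follows from Propositions~\ref{prop:join} and~\ref{prop:sphere}, since $S^{a-1}*S^{b-1}=S^{a+b-1}$.

\section{Positroids}\label{sec:positroids}

We recall some material from \cite[Section~4]{OPS}. A \emph{Grassmann necklace} is a cyclic sequence $\I=(I_1,\dots,I_n)$ of $k$-element sets with $I_{i+1}\supseteq I_i\setminus\{i\}$, and $I_{i+1}=I_i$ if $i\notin I_i$. Its \emph{positroid} $\M$ consists of the $k$-element sets $J$ with $I_i\le_iJ$ for all $i$, where $\le_i$ compares sets term by term in the order $<_i$. It is the set of bases of a matroid. The necklace is weakly separated, it is contained in $\M$, and $I_j\setminus I_i\subseteq[j,i)$.

Put $\Int(\M)=\{J\in\M: J\parallel\I\}$. If $I_i\le_iJ$ and $J\ne I_i$, then in the order $<_i$ the first element of their symmetric difference lies in $I_i$ and the last lies in $J$. It follows that, for $|J|=k$,
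\begin{equation}\label{eq:int}
J\in\Int(\M)\iff I_i\setminus J\prec_iJ\setminus I_i\text{ for all }i.
\end{equation}

The next lemma is a variant of one in \cite{OS}.

\begin{lemma}\label{lem:ptolemy}
Let $a,b,c,d\notin S$ be cyclically ordered. If $Sac$ and $Sbd$ lie in $\Int(\M)$, then so do $Sab$, $Sbc$, $Scd$ and $Sda$.
\end{lemma}

\begin{proof}
By symmetry we need only treat $Sab$. If it fails \eqref{eq:int}, there are $i$ and $u<_iv$ with $u\in Sab\setminus I_i$ and $v\in I_i\setminus Sab$. By \eqref{eq:int}, each of $Sac$ and $Sbd$ contains $v$ if it contains $u$. This forces $(u,v)=(a,c)$ or $(b,d)$; say the former. One of $b$ and $d$, call it $w$, satisfies $a<_iw<_ic$. If $w\in I_i$, the pair $a,w$ shows that $Sac$ fails \eqref{eq:int}. If $w\notin I_i$, the pair $w,c$ shows that $Sbd$ fails \eqref{eq:int}.
\end{proof}

We now realize $\Delta_\M$ as a link. The idea of filling in the exterior of a necklace is due to Danilov, Karzanov and Koshevoy \cite{DKK}. We give a direct proof of the statement that we need.

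\begin{lemma}\label{lem:exterior}
There is a collection $\E\subseteq\binom{[n]}{k}\setminus\Int(\M)$ such that the $k$-element sets separated from $\E\cup\I$ are exactly the members of $\E\cup\Int(\M)$.
\end{lemma}

\begin{proof}
Identify subsets of $[n]$ with $n$-periodic subsets of $\mathbb{Z}$. Grassmann necklaces correspond to bijections $f:\mathbb{Z}\to\mathbb{Z}$ with $f(t+n)=f(t)+n$ and $t\le f(t)\le t+n$. Here, for $i\le u<i+n$, we have $u\in I_i$ if and only if $f^{-1}(u)<i$; see \cite[Section~3]{KLS}.

An \emph{inversion} is a pair $u<v$ with $f^{-1}(u)>f^{-1}(v)$, and $J$ \emph{violates} it if $u\in J$ and $v\notin J$. A failure of \eqref{eq:int} at $i$ gives a violated inversion with $i\le u<v<i+n$. Conversely, a violated inversion gives a failure at $i=f^{-1}(u)$. So $\Int(\M)$ consists of the $k$-element sets which violate no inversion.

We use induction on the number of inversions modulo $n$. If there are none, take $\E=\emptyset$. Otherwise choose $i$ with $v:=f(i-1)>f(i)=:u$. Let $g$ be obtained from $f$ by exchanging the values at $i-1$ and $i$, periodically. Then $g$ satisfies the same bounds as $f$, and its inversions are those of $f$ other than the translates of $(u,v)$. Its necklace $\I'$ agrees with $\I$ except that $I'_i=(I_i\setminus v)\cup u$. Let $\M'$ be its positroid. Then $\Int(\M)\subseteq\Int(\M')$, and $I'_i$ lies in $\Int(\M')\setminus\Int(\M)$.

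We claim that every other $J\in\Int(\M')\setminus\Int(\M)$ crosses $I_i$. We have $u\in J$ and $v\notin J$. Choose $p\in I_i'\setminus J$ and $q\in J\setminus I'_i$, both between $i$ and $i+n-1$. Neither is $u$ or $v$. So $g^{-1}(p)<i-1=g^{-1}(u)$ and $g^{-1}(q)>i=g^{-1}(v)$. As $J$ violates no inversion of $g$, we get $p<u<v<q$. Now $p,v\in I_i\setminus J$ and $u,q\in J\setminus I_i$, proving the claim.

Let $\E'$ be the collection given by induction for $\M'$, and put $\E=\E'\cup\{I'_i\}$. Then $\E\cup\I=\E'\cup\I'\cup\{I_i\}$. So the $k$-element sets separated from $\E\cup\I$ are the members of $\E'\cup\Int(\M')$ which are separated from $I_i$. These include $\E'$, because $I_i\in\Int(\M')$, and they include $I_i'$ and $\Int(\M)$. By the claim there are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
If every component of the crossing graph is a block, then $\Delta_\M(\B)$ is the join of the complexes of these blocks, and Proposition~\ref{prop:sphere} gives its homotopy type.

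Conversely, suppose that $\Delta_\M(\B)$ is not contractible. By Lemma~\ref{lem:exterior}, the collection $\B\cup\E$ is separated and $\Delta_\M(\B)=\Delta_{\{k\}}(\B\cup\E)$. By Theorem~\ref{thm:main}, some tiling fits $(\B\cup\E,\{k\})$. By Proposition~\ref{prop:join} and Lemma~\ref{lem:block}, the components of the crossing graph are the blocks formed by the inner $k$-element members of its active tiles.
\end{proof}

We record one more consequence of this proof.

\begin{lemma}\label{lem:boundary}
Suppose that $\B$ is spherical, and that one of its blocks has data $X$, $W$, $h$. Then $X\cup U\in\B$ for every $h$-element interval $U$ of $W$.
\end{lemma}

\begin{proof}
The set $X\cup U$ is a corner of a tile of the tiling above, so it lies in $\B\cup\E$. Let $b$ and $c$ be the first and last elements of $U$. Let $a$ precede $b$ and let $d$ follow $c$ in $W$. Writing $X\cup U=Sbc$, we see that $Sac$ and $Sbd$ are in the block. By Lemma~\ref{lem:ptolemy}, $X\cup U$ lies in $\Int(\M)$, and hence not in $\E$.
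\end{proof}

\section{Decomposition into pieces}

In this section we prove Theorem~\ref{thm:matroid}. We use three facts about positroids from \cite[Sections~3, 5 and~7]{ARW}. Minors of positroids are positroids. The base polytope of a positroid is cut out of the hyperplane $\sum x_t=k$ by upper bounds on sums of coordinates over intervals. The connected components of a positroid form a noncrossing partition.

Let $r$ be the rank function of $\M$. Since $I_i$ is the $\le_i$-least basis, we have $r([i,j))=|I_i\cap[i,j)|$. Therefore
\begin{equation}\label{eq:rank}
r([i,j))+r([j,i))-k=|I_j\setminus I_i|.
\end{equation}

\begin{lemma}\label{lem:intervalsep}
If $\M$ is connected, but is neither $3$-connected nor uniform, then it has a $2$-separation into two intervals.
\end{lemma}

\begin{proof}
By the theorem of Cunningham and Edmonds \cite[Theorem~8.3.10]{Oxley}, $\M$ is a $2$-sum along a tree whose nodes are circuits, cocircuits, or $3$-connected matroids with at least four elements. No two circuits and no two cocircuits are adjacent. By hypothesis the tree has an edge. It expresses $\M$ as the $2$-sum of matroids $N_1$ on $Pz$ and $N_2$ on $Qz$, with basepoint $z$.

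The matroid $N_s\setminus z$ is connected unless the node at that end of the edge is a circuit, and $N_s/z$ is connected unless that node is a cocircuit. So, after possibly exchanging $P$ and $Q$, both $\M|P=N_1\setminus z$ and $\M/P=N_2/z$ are connected. The base polytope of $\M|P\oplus\M/P$ then has dimension $n-2$. Hence $\sum_{t\in P}x_t\le r(P)$ defines a facet of the base polytope of $\M$, and $P$ is an interval.
\end{proof}

\begin{lemma}\label{lem:twosum}
Let $\M$ be connected, with a $2$-separation into $P=[i,j)$ and $Q=[j,i)$. Then $\M$ is the $2$-sum of positroids $\M_1$ and $\M_2$ on smaller ground sets such that $\Delta_\M\cong\Delta_{\M_1}*\Delta_{\M_2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, we can write
\[
I_i\cap P=P_0u,\quad I_j\cap P=P_0,\qquad I_i\cap Q=Q_0,\quad I_j\cap Q=Q_0e.
\]
Say that a $k$-element set has \emph{type} 1 if it agrees on $Q$ with $I_i$ or $I_j$, and \emph{type} 2 if it agrees on $P$ with $I_i$ or $I_j$. Only $I_i$ and $I_j$ have both types. The set $I_t$ has type 1 for $t\in[i,j]$ and type 2 for $t\in[j,i]$.

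Let $\M_1$ consist of the sets $J\setminus Q_0$, for $J\in\M$ of type 1. This is a minor of $\M$ on $Pe$, hence a positroid, and its necklace consists of the sets $I_t\setminus Q_0$ with $t\in[i,j]$. Define $\M_2$ on $Qu$ in the same way. If $N_1$ and $N_2$ are the parts of the $2$-sum, with basepoint $z$, then $Q_0z$ and $Q_0e$ are bases of $N_2$. It follows that $\M_1$ is $N_1$ with $z$ renamed $e$. Likewise $\M_2\cong N_2$.

Every $J\in\Int(\M)$ has type 1 or 2. Indeed, $|J\cap P|\le|I_i\cap P|$ and $|J\cap Q|\le|I_j\cap Q|$, and these two bounds add up to $k+1$. So one of them is attained, say the first. Then \eqref{eq:int} forces $J$ to agree with $I_i$ on $P$ or on $Q$.

Next, let $J,J'\in\M$ have types 1 and 2, and let both be separated from $I_i$ and $I_j$. Then both satisfy the condition in \eqref{eq:int} at $i$ and at $j$. On $P$, the set $J'$ agrees with $I_i$ or $I_j$, so there the elements of $J'\setminus J$ precede those of $J\setminus J'$. In the same way, on $Q$ the elements of $J\setminus J'$ precede those of $J'\setminus J$. Hence $J\parallel J'$.

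Taking $J'=I_t$ for $t\in[j,i]$, we see that a set $J$ of type 1 lies in $\Int(\M)$ if and only if $J\setminus Q_0\in\Int(\M_1)$. The same holds for type 2. So the vertices of $\Delta_\M$ are those of $\Delta_{\M_1}$ together with those of $\Delta_{\M_2}$, and vertices of different types never cross.
\end{proof}

\begin{lemma}\label{lem:threeconn}
If $\M$ is $3$-connected and not uniform, then $\Delta_\M$ is contractible.
\end{lemma}

\begin{proof}
Here $n\ge4$. Call two $k$-element sets \emph{neighbors} if they have $k-1$ common elements. By \eqref{eq:rank}, the sets $I_i$ are distinct, and the neighbor graph on $\I$ is a cycle of length $n$. Suppose that $\Delta_\M$ is not contractible, so that $\I$ is spherical.

If $\Delta_\M$ has no vertices, then $\I$ is a maximal collection inside $\M$. Its plabic tiling then fills the polygon bounded by the necklace \cite[Sections~9 and~11]{OPS}. Any two-dimensional face of it gives three pairwise neighboring members of $\I$, which is impossible.

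So there is a block, say of order $m$. By Lemma~\ref{lem:boundary}, the neighbor graph on $\I$ contains a cycle of length $m$. Hence $m=n$, and the block consists of all $k$-element sets which are not intervals. The intervals lie in $\I$ by the same lemma. So $\M$ is uniform, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We use induction on $n$. If $\M$ is uniform, then either $2\le k\le n-2$ and the vertices of $\Delta_\M$ form one block of order $n$, or there are no vertices and no pieces. The claim then follows from Theorem~\ref{thm:links}. If $\M$ is $3$-connected and not uniform, apply Lemma~\ref{lem:threeconn}.

If $\M$ is disconnected, then it is a direct sum along two intervals, so $I_i=I_j$ for some $i\ne j$ by \eqref{eq:rank}. By \cite[Section~5]{OPS}, $\Delta_\M$ is the join of the complexes of the two summands. In the remaining case, Lemmas~\ref{lem:intervalsep} and~\ref{lem:twosum} express $\M$ as a $2$-sum and $\Delta_\M$ as the corresponding join. In both cases the pieces of $\M$ are those of the two parts taken together. A join with a contractible factor is contractible, and a join of homotopy spheres is a homotopy sphere of the stated dimension.
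\end{proof}

\section{Consequences for mutations}

By Theorem~\ref{thm:links}, the spherical collections $\A$ of small rank are as follows.

In rank $0$ there are no blocks, so $\A$ is maximal. In rank $1$ there is a single block $\{Sac,Sbd\}$, and by Lemma~\ref{lem:boundary} the two maximal collections containing $\A$ differ by a mutation. Conversely, if $\C$ and $\C'$ differ by a mutation, then $\Delta_\M(\C\cap\C')$ has dimension zero by purity and has at least two vertices. So $\C\cap\C'$ is spherical of rank $1$. In rank $2$ there are two blocks of order $4$ or one block of order $5$. Then $\Delta_\M(\A)$ is a cycle of length $4$ or $5$, and the maximal collections containing $\A$ form a square or a pentagon of mutations.

\begin{proof}[Proof of Theorem~\ref{thm:mutations}]
Let $\Pi$ be the poset of weakly separated collections inside $\M$ which contain $\B$, ordered by inclusion. It has a least element, so it is contractible. For $\A\in\Pi$, the subposet $\Pi_{>\A}$ is the poset of nonempty faces of $\Delta_\M(\A)$.

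Delete the elements of $\Pi$ which are not spherical, in order of increasing size. When $\A$ is deleted, $\Pi_{>\A}$ is still intact, and it is contractible by Theorem~\ref{thm:links}. So the link of $\A$ in the order complex is contractible, and the deletion preserves the homotopy type. Hence the subposet $\Sigma$ of spherical collections is contractible. The same deletions, made inside $\Pi_{>\A}$, show that $\Sigma_{>\A}\simeq S^{d-1}$ when $\A$ has rank $d$.

The elements of rank at most $2$ form an upper set in $\Sigma$. With the order reversed, it is the face poset of the mutation graph with its squares and pentagons filled in. Add the other elements of $\Sigma$ in order of decreasing size. Adding an element $\A$ of rank $d\ge3$ attaches a cone over $\Sigma_{>\A}$, which up to homotopy is the attachment of a $d$-cell. By cellular approximation, each attaching map may be pushed into the $(d-1)$-skeleton. The result is a CW complex with the required cells and $2$-skeleton which is homotopy equivalent to $\Sigma$.
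\end{proof}

\end{document}
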